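# A short proof of the heterovariant Gaussian Brunn–Minkowski inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milman, Nakamura and Tsuji, and independently Ammari, proved a sharp Brunn–Minkowski inequality for centered convex sets and Gaussian measures with different covariances. Both proofs rest on the Gaussian forward–reverse Brascamp–Lieb theorem. We give a direct proof whose only non-elementary input is the Prékopa–Leindler inequality. It repeats one finite-dimensional step: maximize an explicit function of two points, and use the second derivative test to update three matrices. The proof also covers sets with arbitrary barycenters.

## 1. Introduction

Write $A[v]=\langle Av,v\rangle$, and let $B$ be the closed Euclidean unit ball of $\mathbb R^n$. For a positive definite matrix $\Sigma$, let $\gamma_\Sigma$ be the centered Gaussian measure with covariance $\Sigma$. Let $\Sigma|_E$ be the restriction of the quadratic form $\Sigma$ to a subspace $E$, with $\det\Sigma|_{\{0\}}=1$.

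Throughout, $i\in\{1,2\}$ and $j\in\{0,1,2\}$. Fix positive definite matrices $\Sigma_0,\Sigma_1,\Sigma_2$ and positive weights with $p_1+p_2=\lambda_1+\lambda_2=1$. Put

$$
\rho=\prod_i\Big(\frac{p_i}{\lambda_i}\Big)^{p_i},\qquad
C=\max_{E}\ \rho^{\dim E}\left(\frac{\det\Sigma_0|_E}{\prod_i(\det\Sigma_i|_E)^{p_i}}\right)^{1/2},
$$

where $E$ runs over the linear subspaces of $\mathbb R^n$.

**Theorem 1** (Milman–Nakamura–Tsuji [MNT1, Theorem 1.1]). *If $K_1,K_2\subset\mathbb R^n$ are convex and $\int_{K_i}x\,d\gamma_{\Sigma_i}=0$ for both $i$, then*

$$
\gamma_{\Sigma_1}(K_1)^{p_1}\,\gamma_{\Sigma_2}(K_2)^{p_2}\le C\,\gamma_{\Sigma_0}(\lambda_1K_1+\lambda_2K_2).
$$

In the notation of [MNT1], $\Gamma=\Sigma_0$, $p=p_2$ and $\lambda=\lambda_2$. As shown there, $C$ is optimal. The theorem contains the dimensional Gaussian Brunn–Minkowski inequality of Eskenazis and Moschidis [EM] and the strong (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey [CFM].

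### Previous proofs

The proof in [MNT1] first invokes the Gaussian forward–reverse Brascamp–Lieb theorem [MNT2, Theorem 1.10], which reduces the problem to Gaussian functions. It then solves the resulting matrix problem. The main difficulty lies in the reduction, whose proof passes through regularized classes of log-concave functions, repeated self-convolution and the central limit theorem.

Ammari [Am] obtained Theorem 1 independently, for any finite number of sets, using the same reduction. I know of no other proof of the full theorem.

For equal covariances there are also $L^2$ and transport proofs [EM, AL]. In that case Han and Zhu found a version for arbitrary barycenters (see [Am, Section 1]). Ammari extended it to several sets by applying centered inequalities in spaces of growing dimension.

### What is new

The contribution of this paper is a direct proof of Theorem 1. It does not use the forward–reverse Brascamp–Lieb theorem or its method of proof. It needs no optimization over functions, no self-convolution or central limit theorem, and no transport map, elliptic equation or stochastic calculus.

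The proof gives the following slightly more general statement.

**Theorem 2.** *Let $K_1,K_2\subset\mathbb R^n$ be convex with non-empty interior. Let $b_i=\gamma_{\Sigma_i}(K_i)^{-1}\int_{K_i}x\,d\gamma_{\Sigma_i}$ and $b_0=\lambda_1b_1+\lambda_2b_2$. Then*

$$
\prod_i\Big(e^{\frac12\Sigma_i^{-1}[b_i]}\,\gamma_{\Sigma_i}(K_i)\Big)^{p_i}
\le C\,e^{\frac12\Sigma_0^{-1}[b_0]}\,\gamma_{\Sigma_0}(\lambda_1K_1+\lambda_2K_2).
$$

Theorem 1 is the case $b_1=b_2=0$. It is trivial if one of the sets has empty interior.

The idea is to make the three Gaussians more and more concentrated, until the sets no longer matter and only determinants remain. For each set there is a way to do this at a rate that does not depend on the set (Lemma 4), so the three rates cancel. The second derivative test keeps the three Gaussians compatible with one another.

Several ingredients have precedents. Increasing a precision matrix by the current inverse covariance is the rule in Eldan's stochastic localization [El]. Here the base points are chosen by maximization rather than at random. Applying the second derivative test to a function of two points goes back to concavity maximum principles such as Korevaar's [Ko]. Lemma 5 is a condensed form of the principal-minor computation in [MNT1], and we prove it in full.

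### Two classical facts

We use two standard consequences of the Prékopa–Leindler inequality.

**(F1)** (Prékopa [Pr].) If $f(x,y)$ is log-concave, then so is $x\mapsto\int f(x,y)\,dy$.

**(F2)** (Borell [Bo].) There is $\kappa=\kappa(n)<\infty$ such that $\mathbb E|Z|^4\le\kappa$ for every random vector $Z$ in $\mathbb R^n$ with a log-concave density and $\mathbb E|Z|^2=n$.

For completeness we recall why (F2) holds. With $R=2\sqrt n$ we have $\mathbb P(|Z|>R)\le\frac14$. For $s>1$,

$$
\tfrac2{s+1}\{|z|>sR\}+\tfrac{s-1}{s+1}\{|z|\le R\}\subset\{|z|>R\}.
$$

Prékopa–Leindler therefore gives $\mathbb P(|Z|>sR)\le 3^{-(s-1)/2}$, which bounds the fourth moment.

## 2. One convex body

Let $K$ be a convex body, that is, a compact convex set with non-empty interior. For a positive definite matrix $P$ and $x\in\mathbb R^n$, define

$$
\phi_K(P,x)=\inf_{\theta\in\mathbb R^n}\ \log\int_{K-x}e^{\langle\theta,y\rangle-\frac12P[y]}\,\frac{dy}{(2\pi)^{n/2}}. \tag{1}
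$$

Substituting $z=x+y$ and $\eta=\theta+Px$ expresses this through a Legendre transform:

$$
\phi_K(P,x)=\tfrac12P[x]+\inf_\eta\big(\Lambda(\eta)-\langle\eta,x\rangle\big),
\qquad
\Lambda(\eta)=\log\int_Ke^{\langle\eta,z\rangle-\frac12P[z]}\,\frac{dz}{(2\pi)^{n/2}}. \tag{2}
$$

The gradient and Hessian of $\Lambda$ are the mean and covariance of the probability density on $K$ proportional to its integrand. In particular $\nabla^2\Lambda>0$.

**Lemma 3.**

*(a) We have $\phi_K(P,x)\le-\frac12\log\det P$. If $x+rB\subset K$ with $r>0$, then also*

$$
\phi_K(P,x)\ge-\tfrac12\log\det P+\log\gamma_{P^{-1}}(rB).
$$

*(b) We have*

$$
\phi_K(\Sigma^{-1},x)\le\tfrac12\Sigma^{-1}[x]+\log\gamma_\Sigma(K)+\tfrac12\log\det\Sigma,
$$

*with equality if $x$ is the $\gamma_\Sigma$-barycenter of $K$.*

*(c) The function $\phi_K(P,\cdot)$ is concave and upper semicontinuous. It is finite on $\operatorname{int}K$ and equals $-\infty$ elsewhere.*

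*Proof.* (a) For the upper bound, take $\theta=0$ in (1) and integrate over all of $\mathbb R^n$. For the lower bound, integrate only over $rB$. There, by symmetry, $e^{\langle\theta,y\rangle}$ may be replaced by $\cosh\langle\theta,y\rangle\ge1$.

(b) Take $\eta=0$ in (2). This is the minimizer when $x=\nabla\Lambda(0)$, which is the barycenter.

(c) By (F1), formula (1) is an infimum of concave functions of $x$. Formula (2) is an infimum of continuous functions of $x$. Finiteness on $\operatorname{int}K$ follows from (a). If $x\notin\operatorname{int}K$, choose $\nu$ with $\langle\nu,y\rangle<0$ on $\operatorname{int}(K-x)$, take $\theta=s\nu$, and let $s\to\infty$. ∎

The next lemma is the key to the proof.

**Lemma 4.** *The function $\phi_K(P,\cdot)$ is smooth on $\operatorname{int}K$. Let $x\in\operatorname{int}K$ and $H=-\nabla_x^2\phi_K(P,x)$. Then $H\ge0$, and for every $\varepsilon>0$,*

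$$
-\frac{n\varepsilon}2\ \le\ \phi_K\big(P+\varepsilon(P+H),\,x\big)-\phi_K(P,x)\ \le\ -\frac{n\varepsilon}2+\kappa\varepsilon^2 .
$$

*Proof.* Since $K-x$ contains a ball about $0$, the integral in (1) tends to infinity as $|\theta|\to\infty$. Hence the infimum in (2) is attained, at the unique $\eta(x)$ with $\nabla\Lambda(\eta(x))=x$. By the inverse function theorem, $\eta$ is smooth and its derivative is $S^{-1}$, where $S=\nabla^2\Lambda(\eta(x))$. Differentiating (2) gives $\nabla_x\phi_K=Px-\eta(x)$, so

$$
P+H=S^{-1}.
$$

Concavity gives $H\ge0$.

Let $Y$ have density on $K-x$ proportional to the integrand of (1) at the minimizing $\theta$. This density is log-concave, with mean $0$ and covariance $S$. Put $W=S^{-1}[Y]=|S^{-1/2}Y|^2$. Then $\mathbb EW=n$, and $\mathbb EW^2\le\kappa$ by (F2). Shifting $\theta$ in (1) by the minimizer, we get

$$
\phi_K(P+\varepsilon S^{-1},x)-\phi_K(P,x)=\inf_\theta\ \log\mathbb E\,e^{\langle\theta,Y\rangle-\varepsilon W/2}.
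$$

By Jensen's inequality this is at least $-n\varepsilon/2$. For the upper bound, take $\theta=0$ and use $\log s\le s-1$ and $e^{-u}\le1-u+u^2/2$ for $u\ge0$. This gives at most $-n\varepsilon/2+\varepsilon^2\,\mathbb EW^2/8$. ∎

## 3. A determinant inequality

Call a triple $(A_0,A_1,A_2)$ of positive semidefinite matrices *admissible* if

$$
A_0[\lambda_1v_1+\lambda_2v_2]\le p_1A_1[v_1]+p_2A_2[v_2]\qquad\text{for all }v_1,v_2\in\mathbb R^n .
$$

The admissible triples form a convex cone.

**Lemma 5.** *Every admissible triple satisfies*

$$
\det(I+\Sigma_0A_0)\le C^2\prod_i\det(I+\Sigma_iA_i)^{p_i}.
$$

*Proof.* Adding a small positive multiple of $I$ to $A_1$ and $A_2$ preserves admissibility, so we may assume both are positive definite. Diagonalize them simultaneously by congruence: $A_i=\sum_ka_{ik}u_ku_k^T$, where $u_1,\dots,u_n$ is a basis and $a_{ik}>0$.

Put $c_{ik}=\lambda_i^2/(p_ia_{ik})$ and $c_k=c_{1k}+c_{2k}$. Given $v$, define $v_i$ by $\lambda_i\langle u_k,v_i\rangle=(c_{ik}/c_k)\langle u_k,v\rangle$ for all $k$. Then $v=\lambda_1v_1+\lambda_2v_2$, and admissibility gives $A_0[v]\le\sum_k\langle u_k,v\rangle^2/c_k$. By the AM–GM inequality, $c_k\ge\prod_i(c_{ik}/p_i)^{p_i}$. Therefore

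$$
A_0\le\sum_k\rho^2\,a_{1k}^{p_1}a_{2k}^{p_2}\,u_ku_k^T. \tag{3}
$$

For $J\subset\{1,\dots,n\}$, let $E_J$ be the span of $(u_k)_{k\in J}$, and let $w_J$ be the Gram determinant of these vectors, with $w_\emptyset=1$. The identity $\det(I+MN)=\det(I+NM)$ and the expansion in principal minors give

$$
\det\Big(I+\Sigma\sum_kd_ku_ku_k^T\Big)=\sum_Jw_J\,\det\Sigma|_{E_J}\prod_{k\in J}d_k . \tag{4}
$$

The quantity $\det(I+\Sigma_0A)=\det\Sigma_0\,\det(\Sigma_0^{-1}+A)$ increases with $A\ge0$. So (3), (4) and the definition of $C$ yield

$$
\det(I+\Sigma_0A_0)\le C^2\sum_J\ \prod_i\Big(w_J\,\det\Sigma_i|_{E_J}\prod_{k\in J}a_{ik}\Big)^{p_i}.
$$

Hölder's inequality and (4) finish the proof. ∎

## 4. Proof of Theorem 2

We may assume that $K_1,K_2$ are convex bodies. Indeed, $\operatorname{int}K_i$ is an increasing union of convex bodies, whose Gaussian measures and barycenters converge to those of $K_i$.

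Fix $r>0$ and put $K_0=\lambda_1K_1+\lambda_2K_2+rB$. For a triple $\mathbf P=(P_0,P_1,P_2)$ of positive definite matrices, define

$$
F(\mathbf P)=\max_{x_1\in K_1,\ x_2\in K_2}\Big\{p_1\phi_{K_1}(P_1,x_1)+p_2\phi_{K_2}(P_2,x_2)-\phi_{K_0}(P_0,x_0)\Big\},
$$

where $x_0=\lambda_1x_1+\lambda_2x_2$. We always have $x_0+rB\subset K_0$, so the last term is finite and continuous. By Lemma 3(c), the maximum exists and is attained with $x_i\in\operatorname{int}K_i$.

**One step.** Take a maximizer and put $H_j=-\nabla_x^2\phi_{K_j}(P_j,x_j)\ge0$. The second derivative test in the direction $(v_1,v_2)$ says

$$
H_0[\lambda_1v_1+\lambda_2v_2]\le p_1H_1[v_1]+p_2H_2[v_2].
$$

So $(H_0,H_1,H_2)$ is admissible. Define

$$
P_j'=P_j+\varepsilon(P_j+H_j).
$$

Bound $F(\mathbf P')$ from below using the same points $x_j$, and apply Lemma 4 to each term. The contributions $n\varepsilon/2$ cancel because $p_1+p_2=1$. Hence

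$$
F(\mathbf P')\ge F(\mathbf P)-\kappa\varepsilon^2. \tag{5}
$$

The step also preserves the form

$$
P_j=t\,(\Sigma_j^{-1}+A_j),\qquad (A_0,A_1,A_2)\ \text{admissible}, \tag{6}
$$

with new values $t'=(1+\varepsilon)t$ and $A_j'=A_j+\varepsilon H_j/t'$.

**Iteration.** Start from $\mathbf P^{(0)}=(\Sigma_0^{-1},\Sigma_1^{-1},\Sigma_2^{-1})$, which has the form (6) with $t=1$ and $A_j=0$. For a positive integer $m$, take $m^3$ steps with $\varepsilon=m^{-2}$. We reach a triple $\mathbf P$ of the form (6), with $t=(1+m^{-2})^{m^3}\ge m$. By (5) and Lemma 3(a),

$$
F(\mathbf P^{(0)})-\frac\kappa m\ \le\ F(\mathbf P)\ \le\ \frac12\log\frac{\det P_0}{\prod_i(\det P_i)^{p_i}}-\log\gamma_{P_0^{-1}}(rB). \tag{7}
$$

Now $\det P_j=t^n\det(I+\Sigma_jA_j)/\det\Sigma_j$, and the powers of $t$ cancel in (7). By Lemma 5, the first term on the right of (7) is at most $\log C+D$, where

$$
D=\frac12\log\frac{\prod_i(\det\Sigma_i)^{p_i}}{\det\Sigma_0}.
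$$

Since $A_0\ge0$, we have $P_0^{-1}\le\Sigma_0/m$. Chebyshev's inequality then gives

$$
\gamma_{P_0^{-1}}(rB)\ge1-\frac{\operatorname{tr}\Sigma_0}{mr^2}.
$$

Letting $m\to\infty$ in (7), we obtain $F(\mathbf P^{(0)})\le\log C+D$.

**Conclusion.** Bound $F(\mathbf P^{(0)})$ from below by choosing $x_i=b_i$. Apply Lemma 3(b), which is an equality for $K_1$ and $K_2$ and an upper bound for $K_0$. The term $D$ cancels, leaving

$$
\sum_ip_i\Big(\tfrac12\Sigma_i^{-1}[b_i]+\log\gamma_{\Sigma_i}(K_i)\Big)
-\Big(\tfrac12\Sigma_0^{-1}[b_0]+\log\gamma_{\Sigma_0}(K_0)\Big)\le\log C .
$$

As $r\downarrow0$, the set $K_0$ decreases to the compact set $\lambda_1K_1+\lambda_2K_2$. This proves Theorem 2, and with it Theorem 1. ∎

## 5. Two remarks

Neither remark is used above.

**The Han–Zhu inequality.** Take $\Sigma_j=I$ and write $\gamma=\gamma_I$. Since $\rho\ge1$ by AM–GM, we have $C=\rho^n$. Choose $p_i$ proportional to $\lambda_ie^{|b_i|^2/(2n)}\gamma(K_i)^{1/n}$. Theorem 2 then becomes the inequality of Han and Zhu:

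$$
\sum_i\lambda_i\,e^{|b_i|^2/(2n)}\gamma(K_i)^{1/n}\le e^{|b_0|^2/(2n)}\,\gamma(\lambda_1K_1+\lambda_2K_2)^{1/n}.
$$

**Gaussian correlation.** The same iteration proves Royen's inequality [Ro], $\gamma(K_1)\gamma(K_2)\le\gamma(K_1\cap K_2)$, for origin-symmetric convex bodies. Take $K_0=(K_1\cap K_2)+rB$ and

$$
F(\mathbf P)=\max_{x\in K_1\cap K_2}\big\{\phi_{K_1}(P_1,x)+\phi_{K_2}(P_2,x)-\phi_{K_0}(P_0,x)\big\}.
$$

The second derivative test now gives $H_0\le H_1+H_2$. Starting from $P_j=I$, the iterates therefore have the form $P_j=t(I+A_j)$ with $A_j\ge0$ and $A_0\le A_1+A_2$. By Lemma 4, each step lowers $F+\frac n2\log t$ by at most $(\kappa+n/4)\varepsilon^2$. After $m^3$ steps with $\varepsilon=m^{-2}$, Lemma 3 gives, as $m\to\infty$,

$$
\log\frac{\gamma(K_1)\gamma(K_2)}{\gamma(K_0)}\le\frac12\log\frac{\det(I+A_1+A_2)}{\det(I+A_1)\det(I+A_2)}+o(1).
$$

The ratio of determinants is at most $1$, because

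$$
\frac{\det(I+A_1+A_2)}{\det(I+A_1)}=\det\big(I+A_2^{1/2}(I+A_1)^{-1}A_2^{1/2}\big)\le\det(I+A_2).
$$

Letting $m\to\infty$ and then $r\downarrow0$ gives the inequality.

## References

[AL] G. Aishwarya and D. Li, *Entropic and functional forms of the dimensional Brunn–Minkowski inequality in Gauss space*, arXiv:2504.03114.

[Am] B. Ammari, *Sharp Gaussian Brunn–Minkowski inequalities*, arXiv:2611.22749.

[Bo] C. Borell, *Convex measures on locally convex spaces*, Ark. Mat. 12 (1974), 239–252.

[CFM] D. Cordero-Erausquin, M. Fradelizi and B. Maurey, *The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems*, J. Funct. Anal. 214 (2004), 410–427.

[El] R. Eldan, *Thin shell implies spectral gap up to polylog via a stochastic localization scheme*, Geom. Funct. Anal. 23 (2013), 532–569.

[EM] A. Eskenazis and G. Moschidis, *The dimensional Brunn–Minkowski inequality in Gauss space*, J. Funct. Anal. 280 (2021), 108914.

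[Ko] N. Korevaar, *Convex solutions to nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 32 (1983), 603–614.

[MNT1] E. Milman, S. Nakamura and H. Tsuji, *Gaussian inequalities with different covariance matrices – the Heterovariant Gaussian Brunn–Minkowski inequality*, arXiv:2610.13596.

[MNT2] E. Milman, S. Nakamura and H. Tsuji, *The Gaussian conjugate Rogers–Shephard inequality*, arXiv:2602.07981.

[Pr] A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973), 335–343.

[Ro] T. Royen, *A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions*, Far East J. Theor. Stat. 48 (2014), 139–145.
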